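\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[Real critical points of Gaussian graphical models]{The critical points of the Gaussian graphical model of a cycle are all real: an exact count and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every sample covariance matrix, all complex critical points of the likelihood of the Gaussian $n$-cycle are real, and we find their exact number. For generic data this number is the maximum likelihood degree computed by Dinu and Vodi\v{c}ka. We also determine all graphs which have only real critical points, both for arbitrary and for generic positive definite data.
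\end{abstract}

\maketitle

\section{Introduction}

The maximum likelihood estimate (MLE) in an algebraic statistical model is one solution of a system of polynomial equations. The number of complex solutions for generic data is the maximum likelihood degree (ML-degree) of the model \cite{CHKS}. This invariant does not tell us how many solutions a given data set has, nor how many of them are real. We answer both questions for the Gaussian model of a cycle.

Let $G$ be a simple graph on $n$ vertices, and let $S^2(\CC^n)$ be the space of complex symmetric $n\times n$ matrices. The \emph{Gaussian graphical model} of $G$ is given by the subspace $L_G$ of matrices $K$ with $K_{ij}=0$ for all distinct non-adjacent $i,j$. Its orthogonal complement $L_G^\perp$ consists of the matrices which vanish on the diagonal and on the edges. For a real symmetric matrix $S$, the log-likelihood function on $L_G$ is
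\[
\ell_S(K)=\log\det K-\tr(SK).
\]
Its \emph{critical points} are the invertible complex matrices $K\in L_G$ with $K^{-1}\in S+L_G^\perp$. By strict concavity, at most one of them is positive definite, and this one gives the MLE. A critical point is \emph{nondegenerate} if the Hessian of $\ell_S$ is invertible there.

The ML-degree is multiplicative under clique sums and does not change under taking cones \cite{SU}. It equals one exactly for chordal graphs \cite{SU,ADMV}, and it equals $2m+1$ for $K_{2,m}$ \cite{Uhler}. Recently, Metya \cite{Metya} computed it for all graphs which become chordal after adding one edge. For the cycle $C_n$, Drton, Sturmfels and Sullivant \cite[Section 7.4]{DSS} conjectured a formula. It was shown to be a lower bound in \cite{ADMV}, and Dinu and Vodi\v{c}ka proved it.

\begin{Theorem}[{\cite[Theorem 1.3]{DV}}]\label{DV}
The ML-degree of $C_n$ is $(n-3)\cdot 2^{n-2}+1$.
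\end{Theorem}

Their proof analyzes the fiber over the single matrix $S=\Id$. The points of that fiber are real and smooth, so one can also deduce from \cite{ADMV,DV} that the critical points are real for $S$ close to the identity. Our first result describes the fiber over any data. We take indices modulo $n$ and put
\[
s_i=\frac{S_{i,i+1}}{\sqrt{S_{ii}S_{i+1,i+1}}}=\cos\theta_i,\qquad 0\le\theta_i\le\pi .
\]

\begin{Theorem}\label{main}
Let $n\ge3$, and let $S$ be a real symmetric matrix with positive diagonal and $|s_i|<1$ for all $i$, for instance any positive definite matrix. Then all critical points of $\ell_S$ on $L_{C_n}$ are real and nondegenerate, and their number is
\[
(n-3)\cdot2^{n-2}+1-r(S),\qquad r(S):=\tfrac12\,\#\Big\{\eps\in\{\pm1\}^n:\ \sum_{i=1}^n\eps_i\theta_i\in2\pi\ZZ\Big\}.
\]
\end{Theorem}

Since $r(S)=0$ for generic $S$, this contains Theorem~\ref{DV}, which we do not use in the proof. The remaining positive semidefinite matrices $S$ are treated in Proposition~\ref{boundary}, so samples of every size are covered. The sign vectors counted by $r(S)$ describe the completions of the data of rank two. Such signed sums of angles are familiar from the positive definite completion problem for cycles \cite{BJT}, see also \cite{SU,LMT}. For $S=\Id$ and even $n$, they give the $2^{n-2}$ checkerboard matrices of \cite{ADMV,DV}.

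Next, we ask which other graphs have only real critical points.

\begin{Definition}
A graph $G$ is \emph{totally real} if all critical points of $\ell_S$ on $L_G$ are real for every positive definite $S$. It is \emph{generically real} if this holds for all positive definite $S$ outside a proper algebraic subset.
\end{Definition}

A \emph{clique sum} glues two graphs along a possibly empty clique, without deleting edges. The \emph{cone} over a graph adds one vertex adjacent to all others, and an \emph{iterated cone} repeats this zero or more times. The following converse says that all non-chordal examples come from cycles.

\begin{Theorem}\label{total}
A graph is totally real if and only if it is obtained by clique sums from complete graphs and iterated cones over cycles.
\end{Theorem}

For generic data the class is slightly larger. To \emph{blow up} a vertex is to replace it by a nonempty clique, all of whose vertices are joined to the former neighbors. A \emph{thick cycle} is obtained from $C_n$, $n\ge4$, by blowing up some pairwise non-adjacent vertices. A \emph{book} is obtained from $K_{2,m}$, $m\ge2$, by blowing up the $m$ vertices of the second part; these are the deleted-spine clique books of \cite{Metya}. A \emph{hole} is an induced cycle of length at least four. An \emph{induced minor} is the result of deleting vertices and contracting edges.

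\begin{Definition}\label{obstruction}
An \emph{obstruction} is a graph on six vertices $a,c,b,d,z,v$ in which $a,c,b,d$ form a hole in this cyclic order, and one of the following holds:
\begin{enumerate}
\item[(A)] $a,z,v,b$ is an induced path;
\item[(B)] $z$ is adjacent to $a,b,c,d$, and $v$ is adjacent to $a,b$ but not to $z$;
\item[(C)] $z$ is adjacent to $d$ but not to $a$, and $v$ is adjacent to $a,b,z$ but not to $d$.
\end{enumerate}
The pairs which are not specified may be edges or non-edges.
\end{Definition}

For example, the triangular prism, the octahedron and $K_{3,3}$ are obstructions of types (A), (B) and (C), respectively.

\begin{Theorem}\label{generic}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is generically real;
\item[(ii)] no induced minor of $G$ is an obstruction;
\item[(iii)] $G$ is obtained by clique sums from complete graphs and iterated cones over thick cycles and books.
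\end{enumerate}
\end{Theorem}

For the cycle, our strategy is to write a critical point as a sum of $2\times2$ blocks, one for each edge, and to observe that all blocks have the same determinant. This gives reality and reduces the likelihood equations to trigonometric equations in one variable. For the converse, we construct a non-real critical point of $G$ from a suitable real critical point of $G-v$.

In Section~\ref{fiber} we describe the critical points of the cycle, and in Section~\ref{smoothness} we count them. Section~\ref{positive} shows that the graphs listed above have real critical points, and Section~\ref{negative} shows that obstructions produce non-real ones. In Section~\ref{structure} we determine the graphs without obstructions and finish the proofs of Theorems~\ref{total} and~\ref{generic}.

\section{The fiber over an arbitrary matrix}\label{fiber}

For a real invertible matrix $T$, the congruence $K\mapsto TKT^{\top}$ sends the critical points of $\ell_S$ on a linear space $L$ to those of $\ell_{T^{-\top}ST^{-1}}$ on $TLT^\top$. It preserves reality and nondegeneracy. Taking $T$ diagonal, we may assume that $S$ has unit diagonal.

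\medskip
\noindent\textbf{Setting:} Let $G=C_n$, $S_{ii}=1$ and $S_{i,i+1}=s_i\in[-1,1]$. For a critical point $K$ we write
\[
\Sigma=K^{-1},\qquad c_i=-K_{i,i+1},\qquad h_i=\tfrac12+c_is_i .
\]

\begin{Lemma}\label{conserved}
We have $K_{ii}=h_{i-1}+h_i$, and $\Delta:=h_i^2-c_i^2$ does not depend on $i$.
\end{Lemma}

\begin{proof}
The first claim is the equation $(K\Sigma)_{ii}=1$. The equations $(K\Sigma)_{i,i\pm1}=0$ read
\[
K_{ii}s_i-c_i=c_{i-1}\Sigma_{i-1,i+1},\qquad K_{ii}s_{i-1}-c_{i-1}=c_i\Sigma_{i-1,i+1}.
\]
Multiply the first one by $c_i$, the second one by $c_{i-1}$, and subtract. The result is $(h_i+h_{i-1})(h_i-h_{i-1})=c_i^2-c_{i-1}^2$.
\end{proof}

Thus $K$ is the sum of the blocks $\left(\begin{smallmatrix}h_i&-c_i\\-c_i&h_i\end{smallmatrix}\right)$, placed in the rows and columns $i,i+1$. Such a block has eigenvectors $(1,\pm1)$, and its eigenvalues $\lambda_i^\pm=h_i\mp c_i$ satisfy
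\begin{equation}\label{eigen}
(1+s_i)\lambda_i^++(1-s_i)\lambda_i^-=1,\qquad \lambda_i^+\lambda_i^-=\Delta .
\end{equation}

\begin{Proposition}\label{real}
Every critical point $K$ is real. If $\Delta\ge0$, then $K$ is positive definite.
\end{Proposition}

\begin{proof}
Suppose first that $\Delta\in(-\infty,0]$. If $|s_i|<1$, the numbers $(1\pm s_i)\lambda_i^\pm$ are the roots of $X^2-X+(1-s_i^2)\Delta$, which are real. If $|s_i|=1$, then $\{\lambda_i^+,\lambda_i^-\}=\{1/2,2\Delta\}$. Hence $K$ is real. For $\Delta=0$ all $\lambda_i^\pm$ are nonnegative, so the invertible matrix $K$ is positive definite.

In the remaining case, $\Delta=\mu^2$ with $\operatorname{Re}\mu>0$. The numbers $\lambda_i^+/\mu$ and $\lambda_i^-/\mu$ are inverse to each other, so their real parts have the same sign. By \eqref{eigen}, a nonnegative combination of them equals $1/\mu$, so this sign is positive. Therefore the real part of $K/\mu$ is positive definite. We can then diagonalize the real and imaginary parts of $K/\mu$ by one real congruence. This gives $K=TDT^\top$, with $T$ real and $D=\operatorname{diag}(d_1,\dots,d_n)$. Since $K,\overline K\in L_{C_n}$, $\Sigma-S\in L_{C_n}^\perp$ and $S$ is real, we obtain
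\[
\sum_{j=1}^n\overline{d_j}/d_j=\tr(\overline K\Sigma)=\tr(\overline KS)=\overline{\tr(KS)}=\overline{\tr(K\Sigma)}=n .
\]
Each summand has modulus one, so each equals one. Hence $K$ is real. As $\operatorname{Re}(1/\mu)K$ is positive definite, so is $K$.
\end{proof}

\begin{Proposition}\label{param}
The critical points with $\Delta<0$ are in bijection with the tuples $(\alpha,\phi_1,\dots,\phi_n)\in(0,\pi/2)\times(\RR/2\pi\ZZ)^n$ which satisfy
\begin{align}
&\sin\phi_i\ne0,\qquad\cos(\alpha+\phi_i)=s_i\cos\alpha\qquad\text{for all }i,\label{local}\\
&2\alpha+\phi_1+\dots+\phi_n\equiv0\pmod{2\pi}.\label{closing}
\end{align}
The bijection is given by
\begin{equation}\label{dictionary}
\Delta=-\tfrac14\cot^2\alpha,\qquad c_i=\frac{\cot\alpha}{2\sin\phi_i},\qquad h_i=c_i\cos\phi_i .
\end{equation}
Moreover, $|\Sigma_{ij}|\le2n$ for every critical point and all $i,j$.
\end{Proposition}

\begin{proof}
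Real numbers $c_i,h_i$ with $h_i^2-c_i^2=\Delta<0$ can be written uniquely in the form \eqref{dictionary}, and then $h_i=\frac12+c_is_i$ is equivalent to \eqref{local}. So assume \eqref{local}, and let $K$ be the sum of the corresponding blocks. We show that $K$ is a critical point if and only if \eqref{closing} holds.

Fix $i$. For $i\le j\le i+n$, put $\psi_j=\alpha+\phi_i+\dots+\phi_{j-1}$ and $g_j=\cos\psi_j/\cos\alpha$. Then $g_i=1$ and $g_{i+1}=s_i$. The addition formulas give
\begin{equation}\label{flux}
h_jg_j-c_jg_{j+1}=\frac{\sin\psi_j}{2\sin\alpha},\qquad h_jg_{j+1}-c_jg_j=-\frac{\sin\psi_{j+1}}{2\sin\alpha}.
\end{equation}
Consequently,
\begin{equation}\label{recurrence}
-c_{j-1}g_{j-1}+K_{jj}g_j-c_jg_{j+1}=0\qquad\text{for }i<j<i+n .
\end{equation}
Let $g\in\RR^n$ have the entries $g_i,\dots,g_{i+n-1}$, with positions taken modulo $n$. If $g_{i+n}=g_i$, then \eqref{flux} and \eqref{recurrence} show that
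\[
Kg=\frac{\sin\alpha-\sin\psi_{i+n}}{2\sin\alpha}\,e_i .
\]
If \eqref{closing} holds, then $\psi_{i+n}\equiv-\alpha$, and so $Kg=e_i$. This is true for each $i$, hence $K$ is invertible, with $\Sigma_{ii}=1$ and $\Sigma_{i,i+1}=s_i$. Conversely, let $K$ be a critical point. The $i$-th column of $\Sigma$ satisfies \eqref{recurrence} with the same initial values as $g$. All $c_j$ are nonzero, so $\Sigma_{ji}=g_j$ for $i\le j\le i+n$. Thus $g_{i+n}=1$ and $Kg=e_i$. This means that $\cos\psi_{i+n}=\cos\alpha$ and $\sin\psi_{i+n}=-\sin\alpha$, which is \eqref{closing}.

Finally, \eqref{local} gives $\sin\phi_j=(\sin(\alpha+\phi_j)-s_j\sin\alpha)\cos\alpha$. Hence $|g_{j+1}|\le|g_j|+2$, which proves the bound for $\Delta<0$. For $\Delta\ge0$, the matrix $\Sigma$ is positive definite with unit diagonal, and the bound is clear.
\end{proof}

\section{Smoothness and the number of critical points}\label{smoothness}

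We keep the setting of Section~\ref{fiber}. Let $I=\{i:|s_i|<1\}$, let $k=n-|I|$, and let $k_-$ be the number of indices with $s_i=-1$. Theorem~\ref{main} concerns the case $k=0$.

For $i\in I$, the solutions of \eqref{local} are $\phi_i=\eps_i\arccos(s_i\cos\alpha)-\alpha$ with $\eps_i=\pm1$. For $i\notin I$, the only solution is $\phi_i=\theta_i-2\alpha$. For $\eps\in\{\pm1\}^I$ we therefore consider the real analytic function
\[
F_\eps(\alpha)=(n+k-2)\alpha-\sum_{i\in I}\eps_i\arccos(s_i\cos\alpha)-k_-\pi,\qquad\alpha\in\RR .
\]
We call $(\alpha,\eps)$ a \emph{root} if $|\alpha|<\pi/2$ and $F_\eps(\alpha)\in2\pi\ZZ$. By Proposition~\ref{param}, the critical points with $\Delta<0$ correspond to the roots with $\alpha>0$. The set of roots is invariant under $(\alpha,\eps)\mapsto(-\alpha,-\eps)$. It is finite, since $F_\eps'(0)=n+k-2\neq0$ and so $F_\eps$ is not constant. For $k<n$, we write the number of roots with $\alpha=0$ as
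\[
2r(s)=\#\Big\{\eps\in\{\pm1\}^I:\ k_-\pi+\sum_{i\in I}\eps_i\theta_i\in2\pi\ZZ\Big\}.
\]
For $k=0$ this agrees with the notation of Theorem~\ref{main}.

\begin{Lemma}\label{zero}
If $k<n$ and $s_i=0$ for all $i\in I$, there are $(n+k-3)2^{n-k-1}$ roots.
\end{Lemma}

\begin{proof}
The roots are given by $(n+k-2)\alpha=j\pi/2$, where $j$ is an integer with $|j|\le n+k-3$ and $j\equiv2k_-+\sum\eps_i\pmod4$. This forces $j\equiv n+k\pmod2$, which leaves $n+k-3$ values of $j$. For each of them, exactly half of the $2^{n-k}$ sign vectors satisfy the congruence.
\end{proof}

The next lemma is a local instance of the principle that real fibered morphisms are unramified at real points, due to Kummer and Shamovich \cite{KS}. We give a direct proof.

\begin{Lemma}\label{nondeg}
If $k=0$, every critical point is nondegenerate.
\end{Lemma}

\begin{proof}
The Hessian is definite at a positive definite point, so let $K$ be a critical point with $\Delta<0$. Consider the map $f(K)=K^{-1}\bmod L_{C_n}^\perp$. We have to show that its differential at $K$ is injective.

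The proof of Lemma~\ref{conserved} is valid over the dual numbers. Hence a vector in the kernel of $df$ is determined by the variations $\dot\lambda_i^\pm$, and these satisfy
\[
(1+s_i)\dot\lambda_i^++(1-s_i)\dot\lambda_i^-=0,\qquad\lambda_i^-\dot\lambda_i^++\lambda_i^+\dot\lambda_i^-=\dot\Delta .
\]
Since $\lambda_i^+$ and $\lambda_i^-$ have opposite signs, $\dot\Delta$ determines all $\dot\lambda_i^\pm$. So the kernel has dimension at most one.

Suppose that it has dimension one. In suitable local analytic coordinates, centered at $K$ and $f(K)$ and compatible with conjugation, we have $f(u,y)=(u,g(u,y))$, with $u\in\CC^{2n-1}$ and $y\in\CC$. The real power series $g(0,y)$ vanishes to order at least two. It is not zero, because the fiber is finite. Thus $g(0,y)=\eta$ has a small non-real solution for small real $\eta$ of a suitable sign. This is a non-real critical point for real data close to $S$, contradicting Proposition~\ref{real}.
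\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{real} and Lemma~\ref{nondeg}, it remains to find the number $N(s)$ of critical points. We claim that $N(s)+r(s)$ is locally constant on $(-1,1)^n$.

Fix $s$. Choose $\delta\in(0,\pi/2)$ such that every $F_\eps'$ is positive on $[-\delta,\delta]$ and there is no root with $0<|\alpha|\le\delta$. For $s'$ close to $s$ there are exactly $2r(s)$ roots with $|\alpha|<\delta$. Among them, $2r(s')$ have $\alpha=0$, and half of the others have $\alpha>0$. So $s'$ has exactly $r(s)-r(s')$ critical points with $\Delta<\Delta_0:=-\frac14\cot^2\delta$.

Now let $s'$ range over a compact neighborhood of $s$, and consider the critical points with $\Delta\ge\Delta_0$. By \eqref{eigen}, the real numbers $(1\pm s_i')\lambda_i^\pm$ have sum one and a product bounded below, so $K$ is bounded. By Proposition~\ref{param}, $K^{-1}$ is bounded too. Hence these pairs $(K,s')$ form a compact set. All $N(s)$ critical points over $s$ are nondegenerate and satisfy $\Delta>\Delta_0$. By compactness and the inverse function theorem, every $s'$ close to $s$ has exactly $N(s)$ critical points with $\Delta\ge\Delta_0$. Thus $N(s')=N(s)+r(s)-r(s')$, as claimed.

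At $s=0$, the only critical point with $\Delta\geq0$ is $K=\Id$, for which $\Delta=1/4$. Lemma~\ref{zero} gives $2(N(0)-1)+2r(0)=(n-3)2^{n-1}$, and the formula follows.
\end{proof}

If $S$ is positive semidefinite and $S_{ii}=0$, then its $i$-th row vanishes and $(K\Sigma)_{ii}=1$ is impossible, so there are no critical points. All other sample covariance matrices are covered by Theorem~\ref{main} or by the following statement.

\begin{Proposition}\label{boundary}
Let $k\ge1$. All critical points are real. If $k<n$, their number is $(n+k-3)2^{n-k-2}-r(s)$. If $k=n$, it is $\lfloor(n-2)/2\rfloor$ for even $k_-$, and $\lfloor(n-1)/2\rfloor$ for odd $k_-$.
\end{Proposition}

\begin{proof}
The matrix $\Sigma$ has a singular principal $2\times2$ submatrix, so it is not positive definite. By Proposition~\ref{real}, all critical points are real and have $\Delta<0$.

Let $k<n$. For $i\in I$, the derivative of $\arccos(s_i\cos\alpha)$ has modulus less than one, so $F_\eps'>2k-2\ge0$. The values $F_\eps(\pm\pi/2)$ do not depend on the $s_i$ with $i\in I$. Hence neither does the number of roots, and we apply Lemma~\ref{zero}. For $k=n$, the positive roots are $\alpha=l\pi/(2n-2)$ with $1\le l\le n-2$ and $l\equiv k_-\pmod2$.
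\end{proof}

\section{Other graphs with real critical points}\label{positive}

From now on $G$ is an arbitrary graph with vertex set $V$. The spaces $L_G$ and $S^2(\CC^n)/L_G^\perp$ have the same dimension. Hence the critical points of a generic $S$ avoid any given proper subvariety of $L_G$. In particular, they are nondegenerate, and all principal minors of $K$ and $\Sigma=K^{-1}$ are nonzero, since these open conditions hold at $K=\Id$.

We write $\Sigma_{A,B}$ for the submatrix with rows $A$ and columns $B$, we put $\Sigma_A=\Sigma_{A,A}$, and we denote extension by zeros by square brackets. We need a standard consequence of the Schur complement formula, cf.\ \cite[Chapter 5]{Lauritzen}. Let $V=A\sqcup X\sqcup B$, and let $\Sigma$ be symmetric with $\Sigma_X$ invertible. Then $\Sigma$ is invertible with $(\Sigma^{-1})_{A,B}=0$ if and only if $\Sigma_{A\cup X}$ and $\Sigma_{B\cup X}$ are invertible and
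\begin{equation}\label{glue1}
\Sigma_{A,B}=\Sigma_{A,X}\Sigma_X^{-1}\Sigma_{X,B}.
\end{equation}
In this case,
\begin{equation}\label{glue2}
\Sigma^{-1}=[\Sigma_{A\cup X}^{-1}]+[\Sigma_{B\cup X}^{-1}]-[\Sigma_X^{-1}].
\end{equation}
The reductions in this section have been used to compute ML-degrees: see \cite{SU} for clique sums and cones, \cite{Uhler} for $K_{2,m}$, and \cite{Metya} for books and for blow-ups of vertices of degree two. Here we keep track of reality.

\begin{Lemma}\label{operations}
The classes of totally real and of generically real graphs are closed under clique sums and cones. In particular, they contain the complete graphs.
\end{Lemma}

\begin{proof}
Let $G$ be the clique sum of graphs on $A\cup X$ and $B\cup X$, and let $S$ be positive definite. At a critical point, $\Sigma_X=S_X$ is invertible. By \eqref{glue2}, the matrices $\Sigma_{A\cup X}^{-1}$ and $\Sigma_{B\cup X}^{-1}$ are critical points of the two summands, for the data $S_{A\cup X}$ and $S_{B\cup X}$. If they are real, then $\Sigma$ is real by \eqref{glue1}.

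Let $G$ be a cone with apex $v$. The space $L_G$ is preserved by each congruence with $Te_v=e_v$ and $Te_j=e_j+t_je_v$ for $j\ne v$. So we may assume that $S=S_{vv}\oplus S'$, where $S'$ is the Schur complement. Then $\Sigma=S_{vv}\oplus\Sigma'$, and $(\Sigma')^{-1}$ is a critical point of $G-v$ for $S'$. In both constructions, generic data on $G$ induce generic data on the smaller graphs.
\end{proof}

\begin{Proposition}\label{thick}
Books and thick cycles are generically real.
\end{Proposition}

\begin{proof}
Let $Q_1,\dots,Q_m$ be the cliques which replace the blown-up vertices, and let $R$ be the set of the other vertices. Let $X_j=\{a_j,b_j\}\subset R$ be the two neighbors of $Q_j$. Take a generic positive definite $S$, scaled to have unit diagonal, and a critical point $K=\Sigma^{-1}$. By repeated use of \eqref{glue1} and \eqref{glue2}, the matrix $\Sigma$ is real as soon as $\Sigma_R$ is real, and
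\begin{equation}\label{sum}
K=[\Sigma_R^{-1}]+\sum_{j=1}^m\big([\Sigma_{Q_j\cup X_j}^{-1}]-[\Sigma_{X_j}^{-1}]\big).
\end{equation}
The only entry of $\Sigma_{Q_j\cup X_j}$ not prescribed by $S$ is $x_j=\Sigma_{a_jb_j}$. The determinant of this matrix is a real quadratic polynomial $q_j(x_j)$ with negative leading coefficient, and the $(a_j,b_j)$ entry of its inverse is $q_j'(x_j)/(2q_j(x_j))$. For real $x$, we have $q_j(x)>0$ exactly when the matrix with the entry $x$ is positive definite. This happens for $x=S_{a_jb_j}$, and it forces $|x|<1$. So $q_j$ has two distinct roots in $[-1,1]$.

For a book, $R=X_j=\{a,b\}$ and $x_j=x$ for all $j$. Let $\rho_1,\dots,\rho_{2m}$ be the roots of $q_1,\dots,q_m$. By \eqref{sum},
\[
0=2(1-x^2)K_{ab}=\sum_{l=1}^{2m}\frac{1-x^2}{x-\rho_l}+2(m-1)x=\sum_{l=1}^{2m}\Big(\frac{1-\rho_l^2}{x-\rho_l}-\rho_l\Big)-2x .
\]
The imaginary part of the right-hand side is a negative multiple of $\operatorname{Im}x$. Hence $x$ is real.

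For a thick cycle, write the roots of $q_j$ as $\cos(\beta_j\pm\gamma_j)$ with $\beta_j,\gamma_j\in(0,\pi)$. The matrix
\[
\begin{pmatrix}1&\cos\beta_j&x_j\\ \cos\beta_j&1&\cos\gamma_j\\ x_j&\cos\gamma_j&1\end{pmatrix}
\]
has determinant $q_j(x_j)$ up to a nonzero constant factor. Glue these matrices to $\Sigma_R$ along the sets $X_j$ by \eqref{glue1}, in place of the matrices $\Sigma_{Q_j\cup X_j}$. The inverse of the resulting $n\times n$ matrix is given by the analogue of \eqref{sum}. It agrees with $K$ at all off-diagonal positions within $R$, so it lies in $L_{C_n}$. It is therefore a critical point of $C_n$, for data with unit diagonal and edge entries in $(-1,1)$. By Proposition~\ref{real}, $\Sigma_R$ is real.
\end{proof}

\section{Non-real critical points}\label{negative}

\begin{Theorem}\label{bad}
A graph which has an obstruction as an induced minor is not generically real.
\end{Theorem}

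A nondegenerate critical point persists under small changes of $S$. Hence $G$ fails to be generically real if and only if some positive definite $S$ has a nondegenerate non-real critical point. A critical point $K$ is degenerate when $\Sigma X\Sigma\in L_G^\perp$ for some nonzero $X\in L_G$. Putting $Y=\Sigma X\Sigma$, we see that $K$ is nondegenerate if and only if the bilinear form
\[
B_K(Y,Y')=\tr(KYKY')
\]
is nondegenerate on $L_G^\perp$. For a vertex or a set of vertices $P$, we denote by $N(P)$ the set of its neighbors outside $P$.

\subsection{Induced minors}
In the next lemma, the treatment of vertex deletion follows the monotonicity argument of \cite{ADMV}. The graph $G'$ used for contraction is the Kelmans transform of $G$ \cite{Kelmans}.

\begin{Lemma}\label{minor}
Every induced minor of a generically real graph is generically real.
\end{Lemma}

\begin{proof}
Suppose that $G-v$ is not generically real. Then it has a nondegenerate non-real critical point $K$, for a positive definite $S$, such that all principal minors of $K$ are nonzero. The matrix $1\oplus K$ is a critical point of $G$ for $1\oplus S$. For $Y=\left(\begin{smallmatrix}0&y^\top\\y&Y_0\end{smallmatrix}\right)\in L_G^\perp$ we have
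\[
B_{1\oplus K}(Y,Y)=2y^\top Ky+B_K(Y_0,Y_0),
\]
where $y$ ranges over the vectors supported on the non-neighbors of $v$. This form is nondegenerate, so $G$ is not generically real.

Now let $uv$ be an edge such that $G/uv$ is not generically real. View $L_G$ as the space of quadratic forms spanned by all $x_i^2$ and by $x_ix_j$ for the edges $ij$. For real $t\ne0$, the substitution $x_v\mapsto x_u+tx_v$ is a real congruence. It maps $L_G$ to the space $L_t$ with the following basis:
\begin{itemize}
\item the monomials of $L_G$ which do not involve $x_v$;
\item $x_v^2$, $x_ux_v$, and $x_vx_j$ for $j\in N(u)\cap N(v)$;
\item $(x_u+tx_v)x_j$ for the remaining neighbors $j\ne u$ of $v$.
\end{itemize}
At $t=0$ this is a basis of $L_{G'}$, for a graph $G'$ with $G'-v=G/uv$. By the first part, $L_{G'}$ has a nondegenerate non-real critical point for some positive definite $S$. By the implicit function theorem, so does $L_t$ for small real $t$. Undoing the congruence, we see that $G$ is not generically real.
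\end{proof}

\subsection{Adding one vertex}

\begin{Lemma}\label{key}
Let $v\in V$ and $H=G-v$. Let $P\subset V(H)\setminus N(v)$ be nonempty and connected. Put $F=H-P$ and $J=V(F)\setminus N(P)$. Assume the following.
\begin{enumerate}
\item There are a real critical point $K_0$ of $H$ for a positive definite matrix $S_0$, and a real vector $p$ with support $P$, such that $K_0p$ is supported in $N(v)$.
\item There are a real vector $w$ supported in $N(v)\cap N(P)$, and a positive definite $A\in L_F$, such that the linear forms $Y\mapsto w^\top Yw$ and $Y\mapsto w^\top YAe_j$, $j\in J$, are linearly independent on $L_F^\perp$.
\end{enumerate}
Then $G$ is not generically real.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the linear space of all $K\in L_H$ such that $Kp$ is supported in $N(v)$. For $K\in\mathcal A$ and $\lambda\in\CC$, put
\[
M(K,\lambda)=\begin{pmatrix}1&\lambda(Kp)^\top\\ \lambda Kp&K\end{pmatrix}\in L_G ,
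\]
where the first index is $v$. Since $P$ is disjoint from $N(v)$, we have $p^\top Kp=0$. For invertible $K$ it follows that
\[
M(K,\lambda)^{-1}=\begin{pmatrix}1&-\lambda p^\top\\-\lambda p&K^{-1}+\lambda^2pp^\top\end{pmatrix}.
\]
As $p$ vanishes on $N(v)$, the matrix $M(K,\lambda)$ is a critical point of $G$ for the data
\[
1\oplus\big(S_0+K^{-1}-K_0^{-1}+\lambda^2pp^\top\big).
\]
Let $K$ be real and close to $K_0$, and let $\lambda\neq0$ be small and purely imaginary. Then these data are real and positive definite, while $M(K,\lambda)$ is not real. Such pairs $(K,\lambda)$ are Zariski dense in $\mathcal A\times\CC$, and the determinant of $B_{M(K,\lambda)}$ on $L_G^\perp$ is a polynomial in $(K,\lambda)$. So it suffices to find one point of $\mathcal A\times\CC$ where this polynomial is nonzero.

Let $\Lambda=D^{-1}\Lambda_0D^{-1}$, where $\Lambda_0$ is the Laplacian of the connected graph induced on $P$ and $D=\operatorname{diag}(p_i)_{i\in P}$. It is positive semidefinite with kernel $\RR p$. Every vertex in the support of $w$ has a neighbor in $P$. Hence there is a real $E\in L_H$, supported on edges between $P$ and $F$, with $Ep=w$. For real $t$, put
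\[
M_t=M\big((\Lambda\oplus A)+tE,\,1\big),\qquad\text{so that }M_tp=tw .
\]
The matrix $M_0$ is positive semidefinite with kernel $\RR p$. Thus $B_{M_0}$ is positive semidefinite on real symmetric matrices, and its kernel consists of the matrices $Y_y=py^\top+yp^\top$. We have $Y_y\in L_G^\perp$ exactly when $y$ is supported in $J\cup\{v\}$. Let $U$ be the space of these $Y_y$, and let $U'$ be a complement of $U$ in the space of real points of $L_G^\perp$. Fix a small $t\ne0$ such that $B:=B_{M_t}$ is positive definite on $U'$. For $Y_y\in U$ we have
\[
B(Y_y,Y')=2t\,w^\top Y'M_ty .
\]
If $Y'\in U$, this is zero, because $w$ vanishes on $P\cup J\cup\{v\}$. If $Y'\in L_F^\perp\subset L_G^\perp$, it equals
\[
2t\Big(ty_v\,w^\top Y'w+\sum_{j\in J}y_j\,w^\top Y'Ae_j\Big).
\]
So, by (2), no nonzero element of $U$ lies in the radical of $B$.

Let $Y+Y'$ be in the radical, with $Y\in U$ and $Y'\in U'$. Pairing with $Y$ gives $B(Y',Y)=0$. Pairing with $Y'$ then gives $B(Y',Y')=0$. Hence $Y'=0$, and so $Y=0$. Thus $B$ is nondegenerate on $L_G^\perp$.
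\end{proof}

If $J=\emptyset$, condition (2) holds as soon as $N(v)\cap N(P)$ contains two non-adjacent vertices $i,j$: take $w=e_i+e_j$ and $A=\Id$.

\subsection{The three types of obstructions}
We use two critical points of the $4$-cycle, with rows and columns ordered as $a,c,b,d$:
\[
K_1=\frac16\begin{pmatrix}3&4&0&-5\\4&3&-5&0\\0&-5&3&4\\-5&0&4&3\end{pmatrix},\qquad
K_1^{-1}=\frac14\begin{pmatrix}4&3&5&0\\3&4&0&5\\5&0&4&3\\0&5&3&4\end{pmatrix},
\]
\[
K_2=\begin{pmatrix}0&2&0&2\\2&1&-2&0\\0&-2&1&-2\\2&0&-2&0\end{pmatrix},\qquad
K_2^{-1}=\frac12\begin{pmatrix}2&0&2&1\\0&2&0&-2\\2&0&2&0\\1&-2&0&2\end{pmatrix}.
\]
Let $S_i$ be obtained from $K_i^{-1}$ by replacing the entries at $ab$ and $cd$ by zero. Then $S_i$ is positive definite, and $K_i$ is a critical point for $S_i$.

\begin{proof}[Proof of Theorem~\ref{bad}]
By Lemma~\ref{minor}, we may assume that $G$ is an obstruction. We apply Lemma~\ref{key} to the vertex $v$ of Definition~\ref{obstruction}, and we order the vertices of $H$ as $a,c,b,d,z$.

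\smallskip
\emph{Type} (B). Put $u=e_a-e_b$, so that $u^\top K_1^{-1}u=-1/2$. Then
\[
K_0=\begin{pmatrix}K_1&u\\u^\top&0\end{pmatrix}\in L_H\quad\text{has the inverse}\quad(K_1^{-1}\oplus0)+2\xi\xi^\top,\quad\text{where }\xi=\begin{pmatrix}-K_1^{-1}u\\1\end{pmatrix}.
\]
So $K_0$ is a critical point for the positive definite matrix $(S_1\oplus0)+2\xi\xi^\top$. Take $p=e_z$. Then $K_0p=e_a-e_b$, which gives (1). Condition (2) holds since $J=\emptyset$ and $a,b\in N(v)\cap N(z)$.

\smallskip
\emph{Type} (C). Take $K_0=K_2\oplus1$ and $p=e_d$. Then $K_0p=2e_a-2e_b$, which gives (1). Here $J=\{c\}$. Take $w=e_a+e_b+e_z$, and let $A$ have unit diagonal, the entry $1/2$ at the edge $bc$, and zeros elsewhere. Evaluate the two linear forms in (2) at the elementary symmetric matrices of the non-edges $ab$ and $az$. We get the vectors $(2,2)$ and $(1/2,0)$, which are independent.

\smallskip
\emph{Type} (A). Suppose that $zc,zd,vc,vd$ are all edges. Then $c,a,d,v$ is a hole, $z$ is adjacent to all its vertices, and $b$ is adjacent to $c,d$ but not to $z$. So $G$ is also of type (B). Otherwise, by symmetry, we may assume that $vd$ is a non-edge. For real $t$, the congruence $x_z\mapsto x_z-tx_a$ preserves $L_H$, since the neighbors of $z$ in $H$ include $a$ and lie in $\{a,c,d\}$. Applying it to $K_1\oplus1$, we see that
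\[
K_0=(K_1\oplus0)+(e_z-te_a)(e_z-te_a)^\top
\]
is a critical point of $H$ for positive definite data. We take
\begin{align*}
t^2&=8/9,&p&=3e_a+5e_d&&\text{if $vc$ is an edge},\\
t^2&=16/9,&p&=3e_a-4e_c+5e_d&&\text{if $vc$ is a non-edge}.
\end{align*}
In both cases $P=V(H)\setminus N(v)$ is connected and $K_0p$ vanishes on $P$, which gives (1). Condition (2) holds since $J=\emptyset$ and the non-adjacent vertices $z,b$ lie in $N(v)\cap N(P)$.
\end{proof}

\section{Graphs without obstructions}\label{structure}

We call a graph \emph{unobstructed} if none of its induced minors is an obstruction. A \emph{clique cutset} is a possibly empty clique whose removal leaves a disconnected graph. A graph with a clique cutset is a clique sum of two proper induced subgraphs.

\begin{Theorem}\label{atoms}
An unobstructed graph $G$ without a clique cutset is complete, or it is an iterated cone over a book or a thick cycle.
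\end{Theorem}

By a theorem of Dirac \cite{Dirac}, a graph without holes is complete or has a clique cutset. So we may assume that $G$ has a hole, and the theorem follows from Propositions~\ref{four} and~\ref{long} below. We study how the other vertices attach to a hole, which is a standard method in structural graph theory, see e.g.\ \cite{BPV}. Since a hole is not contained in a clique, the absence of clique cutsets implies:
\begin{equation}\label{star}
\text{if $B\ne\emptyset$ is a vertex set disjoint from a hole, then $N(B)$ is not a clique.}
\end{equation}
When we contract a connected set $B$, we denote the new vertex by $B$ as well.

\subsection{Holes of length four}

\begin{Proposition}\label{four}
Let $G$ be as in Theorem~\ref{atoms}. If $G$ has a hole of length four, then it is an iterated cone over a book.
\end{Proposition}

\begin{proof}
Let $a,c,b,d$ be a hole. Put $F=N(a)\cap N(b)$ and $X=F\cup\{a,b\}$. Let $W$ be the set of vertices of $F$ which are adjacent to all other vertices of $F$. As there is no obstruction of type (B), the middle vertex of every induced three-vertex path in $F$ belongs to $W$. Hence $W$ is exactly the set of common neighbors of $a,b,c,d$. Moreover, $F\setminus W$ induces a disjoint union of cliques, and there are at least two of them. So $X$ induces an iterated cone over a book, and we are done if $X=V$.

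Otherwise, let $B$ be a component of $G-X$. We claim that
\begin{equation}\label{notboth}
\{a,b\}\not\subset N(B).
\end{equation}
If not, a shortest path from $a$ to $b$ through $B$ is induced and has length at least three. Contracting it to length three gives an obstruction of type (A).

Say $b\notin N(B)$. By \eqref{star}, $N(B)$ contains two non-adjacent vertices $c',d'$, and they must lie in $F\setminus W$. A third vertex $z\in F\setminus W$ would be non-adjacent to one of them, say to $c'$. Then $(c',B,d',b,z,a)$, in the roles of $(a,c,b,d,z,v)$, would be an obstruction of type (C). Hence $X=W\cup\{a,b,c,d\}$.

Now repeat the argument with the pairs $\{a,b\}$ and $\{c,d\}$ exchanged. Either we are done, or we arrive at the same set $X$. In the latter case, \eqref{notboth} shows that $N(B)$ contains neither $\{a,b\}$ nor $\{c,d\}$. These are the only non-edges in $X$, so this contradicts \eqref{star}.
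\end{proof}

\subsection{Longer holes}
For a hole $Z$ and a set $B$ disjoint from it, we write $N_Z(B)=N(B)\cap Z$.

\begin{Lemma}\label{attach}
Let $Z$ be a hole of length at least five in an unobstructed graph, and let $B$ be a connected set disjoint from $Z$. Then $N_Z(B)$ is a clique, a set of three consecutive vertices, or all of $Z$.
\end{Lemma}

\begin{proof}
Contract $B$, and suppose that $N_Z(B)$ is neither a clique nor all of $Z$. Then there are non-adjacent $a,b\in N_Z(B)$ such that one arc $R_1$ of $Z$ between them has no neighbor of $B$ in its interior. Let $R_2$ be the other arc. If $R_2$ has length at least three, contract $R_1$ to length two and $R_2$ to length three. This gives an obstruction of type (A), whose hole consists of $R_1$ and $B$. So $R_2$ is a path $a,c,b$, and $R_1$ has length at least three. If $c\notin N(B)$, then the hole $a,c,b,B$ and the arc $R_1$ again give type (A). Hence $N_Z(B)=\{a,c,b\}$.
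\end{proof}

If $N_Z(B)$ consists of three consecutive vertices, we can contract $B$ and substitute it for the middle one. This gives a hole $Z_B$ of the same length in an unobstructed graph, so Lemma~\ref{attach} applies to $Z_B$.

\begin{Proposition}\label{long}
Let $G$ be as in Theorem~\ref{atoms}. If $G$ has a hole of length at least five, then it is an iterated cone over a thick cycle.
\end{Proposition}

\begin{proof}
Let $Z=(1,\dots,l)$ be a longest hole, and let $W$ be the set of vertices adjacent to all of $Z$. The set $W$ is a clique, since two non-adjacent vertices of $W$ would form an obstruction of type (B) with $1,2,3,4$, where $z=2$ and $v=4$.

First we show that no connected set $B\subset V\setminus(Z\cup W)$ has $N_Z(B)=Z$. A minimal counterexample has at least two vertices, so it splits into two adjacent connected sets $B_1,B_2$. By minimality and Lemma~\ref{attach}, each has at most three neighbors in $Z$. As $l\ge5$, we may assume that $N_Z(B_1)=\{l,1,2\}$. In the hole $Z_{B_1}$, the set $B_2$ is adjacent to $B_1,3,\dots,l-1$, and these do not lie among three consecutive vertices. So $B_2$ is adjacent to all of $Z_{B_1}$. It then has at least four neighbors in $Z$, a contradiction.

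By \eqref{star} and Lemma~\ref{attach}, each component $B$ of $G-(Z\cup W)$ therefore satisfies $N_Z(B)=\{i-1,i,i+1\}$ for some $i$, which we call its center. Two components $B,B'$ cannot have the centers $i$ and $i+1$. Otherwise, the connected set $B'\cup\{i\}$ would have exactly the four neighbors $i-1,B,i+1,i+2$ in $Z_B$, contrary to Lemma~\ref{attach}. So the centers are pairwise non-adjacent.

Fix a center $i$. Let $Q$ be the union of $\{i\}$ and all components with center $i$, so that $N(Q)=W\cup\{i-1,i+1\}$. Let $Q_0\subset Q$ consist of the vertices adjacent to both $i-1$ and $i+1$. For $u\in Q_0$, substituting $u$ for $i$ in $Z$ gives a hole. Lemma~\ref{attach} for this hole shows that $u$ is adjacent to every other vertex of $Q_0\cup W$. Thus $Q_0\cup W$ is a clique.

Suppose that $Q\neq Q_0$, and let $B$ be a component of the graph induced on $Q\setminus Q_0$. Then $N(B)\subset Q_0\cup W\cup\{i-1,i+1\}$, so $N(B)$ contains both $i-1$ and $i+1$ by \eqref{star}. A shortest path between them through $B$ has length at least three. Together with $Z-i$ it forms a hole longer than $Z$, which is impossible. Hence $Q=Q_0$ for every center. So $G-W$ is a thick cycle, and each vertex of $W$ is adjacent to all other vertices of $G$.
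\end{proof}

We can now prove the two classification theorems.

\begin{proof}[Proof of Theorem~\ref{generic}]
Theorem~\ref{bad} shows that (i) implies (ii). Decomposing $G$ along clique cutsets and applying Theorem~\ref{atoms} to the pieces, we see that (ii) implies (iii). Lemma~\ref{operations} and Proposition~\ref{thick} show that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
The listed graphs are totally real by Proposition~\ref{real} and Lemma~\ref{operations}. For the converse, note that induced subgraphs of a totally real graph are totally real, because critical points and data can be extended by an identity block. By Theorem~\ref{generic}, it is then enough to show that a thick cycle or a book which is not a cycle is not totally real.

Such a graph has a hole $Z$ with consecutive vertices $a,c,b$, and a further vertex $c'$ such that $N_Z(c')$ equals $\{a,b\}$ or $\{a,c,b\}$. We may assume that $V=Z\cup\{c'\}$. Choose a positive definite $S$ on $Z$ with unit diagonal, with $S_{ac}=S_{cb}=0$, and with small generic entries on the other edges. Then $r(S)=0$, so by Theorem~\ref{main} there is a critical point $K$ of $Z$ which is not positive definite. It has $\Delta<0$ by Proposition~\ref{real}. Hence $K_{ac}\ne0$ by \eqref{dictionary}, and $K_{cc}=1$ by Lemma~\ref{conserved}.

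The matrix $K\oplus1$ is a critical point of $G$ for $S\oplus1$. In both $K\oplus1$ and its inverse, the block on $\{c,c'\}$ is the identity. Outside this block, the rows $c,c'$ of $K\oplus1$ are supported in the columns $a,b$, while the rows $c,c'$ of the inverse vanish in these columns. Let $O_t$ be the rotation by a complex angle $t$ in the plane spanned by $e_c,e_{c'}$. It follows that $O_t(K\oplus1)O_t^\top$ lies in $L_G$ and is a critical point for the same data $S\oplus1$. Its entry at $ac$ is $K_{ac}\cos t$, which is not real for a suitable $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMV} C. Am\'endola, R. A. Dinu, M. Micha\l{}ek, M. Vodi\v{c}ka, \emph{On the maximum likelihood degree for Gaussian graphical models}, arXiv:2410.07007.

\bibitem{BJT} W. Barrett, C. R. Johnson, P. Tarazaga, \emph{The real positive definite completion problem for a simple cycle}, Linear Algebra Appl. 192 (1993), 3--31.

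\bibitem{BPV} V. Boncompagni, I. Penev, K. Vu\v{s}kovi\'c, \emph{Clique-cutsets beyond chordal graphs}, J. Graph Theory 91 (2019), 192--246.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

\bibitem{DV} R. A. Dinu, M. Vodi\v{c}ka, \emph{Proof of a conjecture of Drton, Sturmfels and Sullivant on the maximum likelihood degree of the Gaussian graphical model of a cycle}, arXiv:2503.02704.

\bibitem{Dirac} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg 25 (1961), 71--76.

\bibitem{DSS} M. Drton, B. Sturmfels, S. Sullivant, \emph{Lectures on Algebraic Statistics}, Oberwolfach Seminars 39, Birkh\"auser, 2009.

\bibitem{Kelmans} A. K. Kelmans, \emph{On graphs with randomly deleted edges}, Acta Math. Acad. Sci. Hungar. 37 (1981), 77--88.

\bibitem{KS} M. Kummer, E. Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. 29 (2020), 167--198.

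\bibitem{LMT} M. Laurent, F. M. Mascarin, S. Telen, \emph{The algebraic boundary of graph elliptopes}, arXiv:2605.02484.

\bibitem{Lauritzen} S. L. Lauritzen, \emph{Graphical Models}, Oxford University Press, 1996.

\bibitem{Metya} N. Metya, \emph{Maximum likelihood degrees via one-edge chordal completion}, arXiv:2610.19669.

\bibitem{SU} B. Sturmfels, C. Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.

\bibitem{Uhler} C. Uhler, \emph{Geometry of maximum likelihood estimation in Gaussian graphical models}, Ann. Statist. 40 (2012), 238--261.

\end{thebibliography}

\end{document}
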